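\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary construction of nearby marginals\\
with bounded isotropic constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paouris and Valettas proved that an isotropic log-concave measure on
$\R^n$ has a marginal with isotropic constant at most $C/\eps$ within
distance $\eps$ of any subspace of dimension $k\ls\sqrt n$, and that all
$k\ls n-1$ are allowed if the measure itself has bounded isotropic
constant. We give a short proof of both assertions, based on
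Pr\'ekopa's theorem and the inequalities of Jensen and H\"older.
\end{abstract}

\section{Introduction}

\noindent Let $\mu$ be a probability measure on $\R^n$ with a log-concave
density $f_\mu$. Its isotropic constant is the affine invariant
\[
  L_\mu:=\|f_\mu\|_\infty^{1/n}\,[\det{\rm Cov}(\mu)]^{\frac1{2n}},
\]
and Bourgain's Hyperplane conjecture is the statement that $L_\mu$ is
bounded by an absolute constant. We call $\mu$ isotropic if it has mean
zero and identity covariance. In that case its marginal $\pi_F\mu$, the
image of $\mu$ under the orthogonal projection onto a subspace $F$, is
again isotropic and log-concave.

Klartag \cite{Kl} showed that every convex body has a small perturbation
with bounded isotropic constant. Paouris and Valettas \cite{PV} found a
counterpart for marginals, in which one perturbs the subspace. On the
Grassmannian $G_{n,k}$ of $k$-dimensional subspaces of $\R^n$ they use the
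distance
\[
  d(E,F):=\inf\{\|I-U\|_{\rm op}: U\in O(n),\ U(E)=F\}.
\]
The purpose of this note is to give an elementary proof of their theorem.

\begin{theorem}[Paouris--Valettas]\label{thm:main}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$, let
$E\in G_{n,k}$ and let $0<\eps\ls1$.
\begin{itemize}
\item[\rm(i)] If $1\ls k\ls\sqrt n$, then some $F\in G_{n,k}$ with
$d(E,F)<\eps$ satisfies $L_{\pi_F\mu}\ls C/\eps$.
\item[\rm(ii)] If $1\ls k\ls n-1$, then some $F\in G_{n,k}$ with
$d(E,F)<\eps$ satisfies $L_{\pi_F\mu}\ls CL_\mu/\eps^{1-k/n}$.
\end{itemize}
Here $C$ is an absolute constant.
\end{theorem}

This is \cite[Theorem 1.1]{PV}, with its clause on bounded $L_\mu$ in the
sharper form of \cite[Proposition 3.5]{PV}. An upper bound on $\eps$ is
implicit there, since isotropic constants are bounded from below; for
$\eps>1$ one applies the case $\eps=1$.

The proof in \cite{PV} rests on Szarek's entropy estimate for $G_{n,k}$,
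on a bound for affine quermassintegrals that comes from the
Busemann--Straus--Grinberg, Blaschke--Santal\'o and Bourgain--Milman
inequalities, and on volume estimates for $L_q$-centroid bodies, notably
that of Klartag and E.~Milman \cite{KM}. Dann, Paouris and Pivovarov
\cite{DPP} later obtained a relative of (ii) for arbitrary bounded
densities, also by affine isoperimetry.

Today the theorem also follows, with $F=E$, from the Hyperplane conjecture
itself, which Klartag and Lehec \cite{KL1} proved using a bound of Guan
\cite{Guan}; see \cite{Biz,Bra,KL2} for other proofs. The simplest proof
we know is that of Kipp and E.~Milman \cite{KiM}. It takes the Brenier map
from the Gaussian measure, invokes Caffarelli's regularity and contraction
theorems, differentiates the Monge--Amp\`ere equation twice, and combines
the resulting matrix identity with the Gaussian Poincar\'e inequality.
Truncation and approximation arguments complete it.

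That route gives much more than Theorem \ref{thm:main}, but the theorem
needs none of the tools in either list. We quote only Pr\'ekopa's theorem
and, for $k<1000$, the fact that isotropic constants are bounded in each
fixed dimension. The idea is to look at the fibers of the projection onto
$F$. An average over $F$ shows that a marginal with large density must
have fibers of small variance (Lemma \ref{lem:choice}). On the other hand,
the barycenters of the fibers have norm $O(k)$ in $L^2$ (Lemma
\ref{lem:bary}). For $k\ls\sqrt n$ they turn out to be too small to account
for the total variance $n$, so the fibers have variance of order $n$.

Lemma \ref{lem:choice} adapts the energy computation in Kaufman's proof of
Marstrand's projection theorem \cite{Kau}, \cite[Chapter 9]{Mat}. In the
log-concave setting its closest relative is Paouris' formula linking
marginal densities to negative moments of the Euclidean norm
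\cite[Proposition 4.6]{Pa2}. Lemma \ref{lem:bary} uses exponential tilts,
as do \cite{Kl,KM}, and the threshold $\sqrt n$ comes from one-dimensional
exponential tails, as in \cite{Pa1}. Our contribution is to pass through
the variance of the fibers and to bound their barycenters directly.

Section 2 contains standard preliminaries, Section 3 the proof, and
Section 4 two remarks on the parameters.

\section{Graphs and log-concavity}

\noindent We write $|\cdot|$ for the Euclidean norm, and
$\|W\|_q=(\E|W|^q)^{1/q}$ for a random vector $W$.

\medskip

\noindent{\bf \S2.1. Subspaces as graphs.} Let $1\ls k\ls n-1$ and
$m=n-k$. Choose orthonormal coordinates in which $\R^n=\R^k\times\R^m$ and
$E=\R^k\times\{0\}$. To a $k\times m$ matrix $A$ with
$\|A\|_{\rm op}\ls\eps\ls1$ we associate the subspace
\[
  F:=\{(v,A^Tv):v\in\R^k\}.
\]
By the singular value decomposition, $E$ is carried onto $F$ by rotations
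in mutually orthogonal planes through the angles $\arctan\sigma_i$, where
$\sigma_i$ are the nonzero singular values of $A$. Hence
$d(E,F)\ls\arctan\eps<\eps$.

Let $X=(V,Z)\in\R^k\times\R^m$ have the isotropic law $\mu$, and put
$Y:=V+AZ$. The densities of $(Y,Z)$ and of $Y$ are
\[
  p(y,z):=f_\mu(y-Az,z),\qquad f(y):=\int_{\R^m}p(y,z)\,dz .
\]
The map $(v,z)\mapsto v+Az$ has kernel $F^\perp$, so the law of $Y$ is an
invertible linear image of $\pi_F\mu$. Since
${\rm Cov}(Y)=I+AA^T\preceq 2I$, we get
\begin{equation}\label{eq:L}
  L_{\pi_F\mu}\ls\sqrt2\,\|f\|_\infty^{1/k}.
\end{equation}

\medskip

\noindent{\bf \S2.2. Log-concave functions.} Pr\'ekopa's theorem
\cite{Pre} says that integrating out some of the variables of a
log-concave function gives a log-concave function. To discard small
dimensions we use the crude bound \cite[Theorem 5.14(e)]{LV}: an isotropic
log-concave measure $\nu$ on $\R^k$ has density at most $2^{8k}k^{k/2}$,
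that is,
\begin{equation}\label{eq:crude}
  L_\nu\ls 256\sqrt k .
\end{equation}
The next two lemmas are known; see \cite{BM,FMW} for inequalities like the
first, and \cite{BMP} for the comparison behind the second. We include
their proofs.

\begin{lemma}\label{lem:dil}
If $g:\R^k\to[0,\infty)$ is log-concave, $y\in\R^k$ and $0<\lambda<1$,
then
\[
  g(y)^\lambda\int g^{1-\lambda}\ls(1-\lambda)^{-k}\int g .
\]
In particular, every log-concave probability density $f$ on $\R^k$
satisfies
\begin{equation}\label{eq:powers}
  \int\sqrt f\ls2^k\|f\|_\infty^{-1/2}
  \qquad\text{and}\qquad
  \|f\|_\infty\ls2^k\int f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrate $g(y)^\lambda g(x)^{1-\lambda}\ls g(\lambda y+(1-\lambda)x)$ in
$x$. For \eqref{eq:powers} take $\lambda=1/2$, with $g=f$ and with
$g=f^2$.
\end{proof}

\begin{lemma}\label{lem:laplace}
A symmetric log-concave random variable $\xi$ of variance $1$ satisfies
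$\E e^{t\xi}\ls(1-t^2/2)^{-1}$ for $0<t<\sqrt2$.
\end{lemma}

\begin{proof}
Put $D(r)=\mathbb P(|\xi|>r)-e^{-\sqrt2r}$ for $r\gr0$. The variance
condition reads $\int_0^\infty rD(r)\,dr=0$. The function
$\mathbb P(|\xi|>r)=2\mathbb P(\xi>r)$ is log-concave and equals $1$ at
$0$, so there is $r_0>0$ with $D\gr0$ on $(0,r_0)$ and $D\ls0$ on
$(r_0,\infty)$. As $\phi(r)=t\sinh(tr)/r$ is increasing,
\[
  \E\cosh(t\xi)-\frac1{1-t^2/2}
  =\int_0^\infty t\sinh(tr)D(r)\,dr
  =\int_0^\infty\big(\phi(r)-\phi(r_0)\big)\,rD(r)\,dr\ls0 .\qedhere
\]
\end{proof}

\section{Proof of the theorem}

\noindent We keep the notation of \S2.1. The first lemma selects the
subspace, for both parts of the theorem.

\begin{lemma}\label{lem:choice}
There is a $k\times m$ matrix $A$ with $\|A\|_{\rm op}\ls\eps$ such that
\[
  J:=\iiint|z-z'|^k\,p(y,z)\,p(y,z')\,dy\,dz\,dz'
  \ls\Big(\frac{\sqrt n}{\eps}\Big)^k .
\]
\end{lemma}

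\begin{proof}
Let $A$ be $\eps$ times the upper left $k\times m$ block of a Haar
distributed matrix in $O(n+1)$, so that $\|A\|_{\rm op}\ls\eps$. For
$w\in\R^m\setminus\{0\}$, the vector $Aw/(\eps|w|)$ is distributed as the
first $k$ coordinates of a uniform point of the sphere $S^n$. Its density,
supported in the unit ball, is
\[
  \frac{\Gamma(\frac{n+1}2)}{\pi^{k/2}\,\Gamma(\frac{m+1}2)}
  (1-|x|^2)^{\frac{m-1}2}
  \ls\Big(\frac{n+1}{2\pi}\Big)^{k/2}\ls n^{k/2},
\]
where we used $(\log\Gamma)'(t)\ls\log t$. Thus $Aw$ has density at most
$(\sqrt n/(\eps|w|))^k$. Substituting $v=y-Az$ and using Tonelli's theorem,
we find
\begin{align*}
  \E_A J&=\iiint f_\mu(v,z)\,|z-z'|^k\,
        \E_A f_\mu\big(v+A(z-z'),z'\big)\,dv\,dz\,dz'\\
  &\ls\Big(\frac{\sqrt n}{\eps}\Big)^k
      \iiint f_\mu(v,z)\Big(\int f_\mu(v',z')\,dv'\Big)\,dv\,dz\,dz'
   =\Big(\frac{\sqrt n}{\eps}\Big)^k .
\end{align*}
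Some realization of $A$ therefore has the required property.
\end{proof}

By the fiber over $y$ we mean the probability density $p(y,\cdot)/f(y)$ on
$\R^m$. Its barycenter and variance are
\[
  b(y):=\E[Z\mid Y=y],\qquad s(y)^2:=\E\big[\,|Z-b(y)|^2\mid Y=y\big];
\]
we set both equal to $0$ where $f(y)=0$.

\begin{lemma}\label{lem:bary}
If $\mu$ is even, isotropic and log-concave, then
$\|b(Y)\|_2\ls\frac78k+13$ for every $A$.
\end{lemma}

\begin{proof}
For $\theta\in\R^m$ with $|\theta|=4/3$ consider
\[
  u(y):=\int e^{\langle\theta,z\rangle}p(y,z)\,dz .
\]
This function is log-concave by Pr\'ekopa's theorem, and
$\int u=\E e^{\langle\theta,Z\rangle}\ls9$ by Lemma \ref{lem:laplace}.
Jensen's inequality gives $u\gr fe^{\langle\theta,b\rangle}$. Since $f$ is
even and $b$ is odd,
\[
  \int u^{3/4}\gr\int f^{3/4}\cosh\big(\tfrac34\langle\theta,b\rangle\big)
  \gr\int f^{3/4}=:M\in(0,\infty).
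\]
Lemma \ref{lem:dil}, applied to $u$ with $\lambda=1/4$, now gives
\[
  f(y)^{1/4}e^{\langle\theta,b(y)\rangle/4}\,M\ls9\,(4/3)^k .
\]
This holds for all $y$ and all $|\theta|=4/3$, so we may maximize over
$\theta$ and replace the exponential by $e^{|b(y)|/3}$. Multiplying by
$f(y)^{3/4}/M$ and integrating in $y$, we obtain
\[
  \E e^{|b(Y)|/3}\ls9\,(4/3)^k\ls9\,e^{7k/24}.
\]
Finally $t_+^2\ls18e^{t/3}$ for real $t$, so
$\E\big(|b(Y)|-\frac78k\big)_+^2\ls162<13^2$, and the triangle inequality
in $L^2$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) If $k<1000$, take $F=E$ and use \eqref{eq:crude}. So let
$1000\ls k\ls\sqrt n$.

The usual symmetrization allows us to assume that $\mu$ is even. Indeed,
if $X'$ is an independent copy of $X$, the law $\tilde\mu$ of
$(X-X')/\sqrt2$ is even, isotropic and log-concave. If $g$ is the density
of $\pi_F\mu$, then the density of $\pi_F\tilde\mu$ is continuous, and its
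value at $0$ is $2^{k/2}\int g^2\gr2^{-k/2}\|g\|_\infty$ by
\eqref{eq:powers}. Hence $L_{\pi_F\mu}\ls\sqrt2\,L_{\pi_F\tilde\mu}$ for
every $F\in G_{n,k}$.

Let then $\mu$ be even, take $A$ from Lemma \ref{lem:choice}, and let $F$
be the associated subspace. Since $\E|Z|^2=n-k$, Lemma \ref{lem:bary}
gives
\begin{equation}\label{eq:lower}
  \E s(Y)^2=\E|Z|^2-\E|b(Y)|^2
  \gr n-\sqrt n-\big(\tfrac78\sqrt n+13\big)^2\gr\frac n5,
\end{equation}
where the last step uses $\sqrt n\gr1000$. Two independent points drawn
from the fiber over $y$ have mean square distance $2s(y)^2$, so the $k$-th
moment of their distance is at least $s(y)^k$. Therefore
\begin{equation}\label{eq:upper}
  \E\big[f(Y)s(Y)^k\big]=\int f(y)^2s(y)^k\,dy\ls J
  \ls\Big(\frac{\sqrt n}{\eps}\Big)^k .
\end{equation}
Also $\E f(Y)^{-1/2}=\int\sqrt f\ls2^k\|f\|_\infty^{-1/2}$ by
\eqref{eq:powers}. As $\frac1k+\frac2k\ls\frac12$, H\"older's inequality
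combines these three estimates into
\[
  \sqrt{\frac n5}\ls\|s(Y)\|_2
  \ls\big\|s(Y)f(Y)^{1/k}\big\|_k\,\big\|f(Y)^{-1/k}\big\|_{k/2}
  \ls\frac{\sqrt n}{\eps}\cdot\frac4{\|f\|_\infty^{1/k}} .
\]
Thus $\|f\|_\infty^{1/k}\ls4\sqrt5/\eps$, and (i) follows from
\eqref{eq:L}.

\smallskip

(ii) Here we do not symmetrize. Take $A$ from Lemma \ref{lem:choice} and
split the integral
\[
  \int f^2=\iiint p(y,z)\,p(y,z')\,dy\,dz\,dz'
\]
according to whether $|z-z'|\ls r$ or $|z-z'|>r$. We have
$p\ls\|f_\mu\|_\infty=L_\mu^n$, and a ball of radius $r$ in $\R^m$ has
volume at most $(2\pi er^2/m)^{m/2}$. Hence
\[
  \int f^2\ls L_\mu^n\Big(\frac{2\pi er^2}m\Big)^{m/2}+\frac J{r^k}.
\]
Choose $r=\eps^{-k/n}L_\mu^{-1}\sqrt{n/(2\pi e)}$. Since
$(n/m)^m=(1+k/m)^m\ls e^k$,
\[
  \int f^2\ls\big(e^{k/2}+(2\pi e)^{k/2}\big)\big(L_\mu\eps^{-m/n}\big)^k
  \ls\big(6L_\mu\eps^{-m/n}\big)^k .
\]
By \eqref{eq:powers} and \eqref{eq:L} we conclude that
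$L_{\pi_F\mu}\ls12\sqrt2\,L_\mu/\eps^{1-k/n}$.
\end{proof}

\section{On the parameters in Theorem \ref{thm:main}}

\noindent{\bf \S1.} The hypothesis $k\ls\sqrt n$ enters only in
\eqref{eq:lower}. The numbers $4/3$ and $1/4$ in the proof of Lemma
\ref{lem:bary} are chosen to make the coefficient of $k$ smaller than $1$.
A bound $\|b(Y)\|_2\ls Ck$ with an unspecified constant would give (i)
only for $k\ls c\sqrt n$.

\medskip

\noindent{\bf \S2.} The factor $1/\eps$ enters only through the density of
$Aw$ in Lemma \ref{lem:choice}. By \cite{KL1} it can be removed from the
theorem, which the present argument does not show. Indeed, by
\cite[Proposition 4.1]{PV}, a proof of (i) with $\eps^{-\alpha}$ in place of
$\eps^{-1}$, for a fixed $\alpha<1$, would already be a proof of the
Hyperplane conjecture.

\end{document}
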